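# How much time can supercooling save?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quark-gluon plasma that stays in homogeneous Bjorken flow is known to hadronize no sooner through supercooling than through the mixed phase, which takes a time $\tau_H$. We drop the homogeneity. For a broad class of equations of state we find the exact minimum $\tau_*$ of the freeze-out time over all 3+1 dimensional perfect-fluid flows that obey the conservation laws and the second law. It is strictly smaller than $\tau_H$, and is reached by an irregular time-like shock that turns free energy into transverse motion. In the standard bag model $\tau_*\approx0.51\,\tau_H$, and the ratio tends to zero for strong transitions. Large savings require negative pressure. Without it, no dynamics, dissipative or not, completes the hadronization of a baryon-free plasma before $2(\sqrt2-1)\,\tau_H$, and this constant is optimal.

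## 1. Introduction

Correlations of identical pions give access to two time scales of a nuclear collision. The difference between $R_{out}$ and $R_{side}$ is sensitive to the duration of emission, and $R_{long}$ to the expansion time [1]. The first RHIC data indicated that both are short. A first-order transition makes both long, whether it is passed in equilibrium [2] or by slow nucleation [3].

A supercooled quark-gluon plasma (sQGP) can instead hadronize at once, across a hypersurface with time-like (t.l.) normal [4,5]. This would explain the short emission. Csernai, Gorenstein, Jenkovszky, Lovas and Magas [6] asked whether it also shortens the expansion. For homogeneous Bjorken flow from a plasma state $Q$ to a hadronic state $H$, they found that it does not. The freeze-out time satisfies

$$\tau_f\ \ge\ \tau_H\equiv s_Q\tau_Q/s_H , \tag{1}$$

where $s$ is the entropy density and $\tau_H$ is the equilibrium time.

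The RHIC radii were later explained by early flow, a stiffer equation of state (EoS) and viscosity [7], and the transition at zero baryon density proved to be a crossover [8]. The time needed to cross a first-order transition remains of interest for baryon-rich matter and for other gauge theories. Here eq. (1) has a weak point, since a metastable phase need not stay homogeneous. Fragmentation scenarios have been proposed [9], and an exact lifetime relation is known for smooth axially symmetric flows [10]. To our knowledge, no replacement for (1) has been derived that covers general inhomogeneous flows.

We use two existing ideas. The first is that a t.l. shock may release latent heat as collective motion [4,11]. The second is the convex integration method of De Lellis and Székelyhidi [12], which produces compressible flows of uniform density and prescribed speed [12,13].

Our question is the following: what is the shortest time allowed by the conservation laws and the second law, if no symmetry is imposed on the flow after $\tau_Q$?

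## 2. Shock hadronization with transverse flow

We use the coordinates $\tau,x,y,\eta$ and take all components in the orthonormal frame of the Bjorken flow [14]. By a *flow* we mean a set of bounded fields that conserves energy, momentum and baryon number and has non-negative entropy production. The fields are periodic in $x,y,\eta$, with arbitrary periods. The equations hold in the sense of distributions, so shocks of any shape, with space-like or t.l. normals [15], are included.

The energy and entropy equations are

$$\partial_\tau(\tau T^{\tau\tau})+\tau\partial_iT^{i\tau}+\partial_\eta T^{\eta\tau}=-P_L,\qquad
\partial_\tau(\tau s^\tau)+\tau\partial_is^i+\partial_\eta s^\eta\ge0 , \tag{2}$$

with $i=x,y$ and $P_L=T^{\eta\eta}$. At $\tau_Q$ the matter is in Bjorken flow, in the state $Q$. Let $\langle\cdot\rangle$ be the average at fixed $\tau$, and put $E=\tau\langle T^{\tau\tau}\rangle$ and $S=s_Q\tau_Q$. Then

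$$\frac{dE}{d\tau}=-\langle P_L\rangle,\qquad \langle s^\tau\rangle\ge\sigma\equiv\frac S\tau . \tag{3}$$

These relations hold for any matter. For a perfect fluid with enthalpy density $w=\epsilon+p\ge0$ and $\gamma=u^\tau$,

$$T^{\tau\tau}=w\gamma^2-p,\qquad P_L=p+w(u^\eta)^2,\qquad s^\tau=s\gamma . \tag{4}$$

Along an isentrope the ratio $n/s$ of baryon to entropy density is fixed, and

$$d\epsilon=\theta\,ds,\qquad dp=s\,d\theta,\qquad \theta\equiv w/s . \tag{5}$$

For $n=0$, $\theta$ is the temperature. We assume that the sound speed satisfies $0\le c_s^2\le1$ on every branch of the EoS. This means that both $\theta$ and $s/\theta$ are non-decreasing functions of $s$.

We now construct flows that have a uniform thermodynamic state but are not at rest. We need the following result, which is Proposition 3.3 of the arXiv version of Ref. [12] in two dimensions, with zero subsolution.

> Let $\Omega\subset\mathbb R^2$ be an open square, and let $\mu(t)$ be continuous on $[0,t_1]$ and positive in its interior. There is a vector field $\mathbf M(t,x,y)$, weakly continuous in $t$ with values in $L^2(\mathbb R^2)$, that solves
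> $$\nabla\cdot\mathbf M=0,\qquad \partial_t\mathbf M+\nabla\cdot\left(\mathbf M\otimes\mathbf M-\tfrac12|\mathbf M|^2 I\right)=0$$
> on the whole plane in the sense of distributions. It vanishes at $t=0$ and $t=t_1$. For every $0<t<t_1$, $|\mathbf M|=\mu(t)$ almost everywhere in $\Omega$, and $\mathbf M=0$ outside.

Tile the plane with translates of $\Omega$ and add the translated fields. They do not overlap, so the sum solves the same equations. Now $|\mathbf M|=\mu(t)$ on the whole plane, and the term $|\mathbf M|^2$ drops out.

Take functions $\epsilon,p,s,n,\gamma$ of $\tau$ alone, with $w>0$, on finitely many adjacent time intervals. Let them be continuous up to the ends of each interval, with either $\gamma\equiv1$ or $\gamma>1$ in its interior. Suppose that, jumps included,

$$\frac{d}{d\tau}\left[\tau(w\gamma^2-p)\right]=-p,\qquad \frac{d}{d\tau}(\tau n\gamma)=0,\qquad \frac{d}{d\tau}(\tau s\gamma)\ge0 . \tag{6}$$

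On each interval with $\gamma>1$, apply the construction above with

$$dt=\frac{d\tau}{\tau w\gamma^2},\qquad \mu=\tau w\gamma\sqrt{\gamma^2-1}.$$

On the other intervals put $\mathbf M=0$. The pieces join to a solution because $\mathbf M$ vanishes at their ends. Give the fluid the transverse velocity $\mathbf v=\mathbf M/(\tau w\gamma^2)$, whose Lorentz factor is $\gamma$.

The fluxes of energy, baryon number and entropy are then functions of $\tau$ times $\mathbf M$. They are divergence-free, so these three balance laws reduce to (6). The transverse momentum equation is

$$\partial_\tau\mathbf M+\frac{\nabla\cdot(\mathbf M\otimes\mathbf M)}{\tau w\gamma^2}+\tau\nabla p=0 .$$

It holds by construction, since $\nabla p=0$. The longitudinal momentum equation is trivial. Thus *every such solution of (6) is realized by an exact perfect-fluid flow.* We call these flows turbulent.

In particular, a state $(\epsilon_o,n_o,s_o)$ at rest can pass through a *turbulent t.l. shock* at fixed $\tau$, subject to

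$$w\gamma^2-p=\epsilon_o,\qquad n\gamma=n_o,\qquad s\gamma\ge s_o . \tag{7}$$

For $\gamma=1$ these are the shock conditions used in Ref. [6]. For $\gamma>1$ momentum is conserved because the velocity oscillates on ever finer scales as the front is approached.

After the shock the matter can follow an isentrope, with

$$\gamma=\sqrt{1+C^2/\theta^2},\qquad \tau s\gamma=\text{const}, \tag{8}$$

where $C$ is a constant. To check (6), put $e=w\gamma^2-p=\epsilon+C^2s/\theta$ and $\rho=s\gamma$, so that $\rho^2=s^2+C^2(s/\theta)^2$. Eq. (5) gives $\rho\,d\rho=(s/\theta)\,de$. Hence $\tau\,de/d\tau=-\rho\,de/d\rho=-w\gamma^2$, as required. Since $\rho$ increases strictly with $s$, the density $s$ falls with time.

## 3. The shortest hadronization time of an expanding sQGP

As in Ref. [6], $H$ is a hadronic state on the equilibrium isentrope through $Q$. We label this isentrope "eq" and take it to continue below $H$ to zero pressure. Functions of $s$ or $\sigma$ alone refer to $n/s=n_Q/s_Q$.

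Call a state *dilute* if

$$p\le p_H,\qquad w\ge w_H(s/s_H)^2 .$$

By (5), this includes $H$ and every state below it on the isentrope. We say that the system has frozen out at $\tau_f$ if, just after $\tau_f$, it is everywhere a perfect fluid in a dilute state. Its velocity field is arbitrary, and parts of it may have become dilute earlier.

For dilute matter, eq. (4) gives

$$T^{\tau\tau}\ge F(s^\tau),\qquad F(\sigma)\equiv w_H(\sigma/s_H)^2-p_H . \tag{9}$$

We average, use $\langle (s^\tau)^2\rangle\ge\langle s^\tau\rangle^2\ge\sigma^2$, and let $\tau$ decrease to $\tau_f$. Since $E$ is continuous,

$$E(\tau_f)/\tau_f\ \ge\ F(\sigma_f),\qquad \sigma_f=S/\tau_f . \tag{10}$$

Compare this with the equilibrium expansion. The difference $F-\epsilon_{eq}$ vanishes at $s_H$. For $\sigma\ge s_H$ its derivative is $2\theta_H\sigma/s_H-\theta_{eq}\ge\theta_H\sigma/s_H$. Therefore

$$F(\sigma)-\epsilon_{eq}(\sigma)\ge\tfrac12w_H\left(\sigma^2/s_H^2-1\right). \tag{11}$$

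The equilibrium energy $\tau\epsilon_{eq}(S/\tau)$ falls at the rate $p_{eq}$. Combining (3), (10) and (11) gives our first statement.

**Result 1.** *For any dynamics, freeze-out at $\tau_f\le\tau_H$ requires*

$$\int_{\tau_Q}^{\tau_f}\left[p_{eq}(S/\tau)-\langle P_L\rangle\right]d\tau\ \ge\ w_H\,\frac{\tau_H^2-\tau_f^2}{2\tau_f}. \tag{12}$$

*In particular, eq. (1) holds in 3+1 dimensions whenever the matter does at least as much longitudinal work as in equilibrium.*

A supercooled plasma does less work than that. To find how much energy it can retain, we consider perfect fluids with the following properties.

- **(a)** The plasma enthalpy $w_q(s,n)$ is convex, non-decreasing in $s$, and causal: $w_q(\lambda s,\lambda n)\le\lambda^2w_q(s,n)$ for $\lambda\ge1$. If the plasma does not exist at some densities, $w_q$ can be continued there with these properties.
- **(b)** Every state available to the fluid has $w\ge w_q(s,n)$. On the isentrope, $w_{eq}=w_q$ above the onset $s_c\le s_Q$ of the transition, and $w_{eq}>w_q$ for $s_H\le s<s_c$.

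For $n=0$, condition (b) says that the plasma is the coldest phase at a given entropy density. Convexity holds if its sound speed does not decrease with temperature. Mixtures of states that satisfy (b) also satisfy it, by convexity. Integrating (5) down from $s_c$ shows that

$$\epsilon_q>\epsilon_{eq},\qquad p_q<p_{eq}\qquad (s_H\le s<s_c). \tag{13}$$

We also allow for an optional limit on how far the pressure can drop.

- **(c)** Until freeze-out $\langle P_L\rangle\ge p_m$, where $p_m=p_q(s_m)\le p_H$ and $s_m<s_c$.

If no limit is imposed, put $s_m=0$. With $\theta_m=\theta_q(s_m)$, define

$$\epsilon_*(\sigma)=\begin{cases}\epsilon_q(\sigma),&\sigma\ge s_m,\\ \theta_m\sigma-p_m,&\sigma\le s_m .\end{cases}$$

Let $\bar e=E/\tau$. Using (3), (4), (b), causality and Jensen's inequality in turn,

$$-\tau\frac{d\bar e}{d\tau}=\langle T^{\tau\tau}+P_L\rangle\ge\langle w\gamma^2\rangle\ge\langle w_q(s\gamma,n\gamma)\rangle\ge w_q\big(\langle s\gamma\rangle,\langle n\gamma\rangle\big)\ge w_q(\sigma).$$

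The last step uses $\langle s\gamma\rangle\ge\sigma$ and $\langle n\gamma\rangle=\sigma n_Q/s_Q$. The function $\epsilon_q(S/\tau)$ has the same initial value as $\bar e$ and satisfies this relation with equality. So $\bar e\le\epsilon_q(\sigma)$. After $\sigma$ has fallen to $s_m$, condition (c) gives $dE/d\tau\le-p_m$, whereas $\tau\epsilon_*=\theta_mS-p_m\tau$. Hence, up to freeze-out,

$$E/\tau\ \le\ \epsilon_*(\sigma). \tag{14}$$

No inhomogeneous flow retains more energy than the homogeneous sQGP.

By (10) and (14), the function $G=F-\epsilon_*$ must be non-positive at $\sigma_f$. It has three properties.

1. $G(s_c)>0$, by (11).
2. $G(s_H)<0$. Indeed, $\tau\epsilon_*(S/\tau)$ falls at the rate $p_q$, and later $p_m$. By (13) and (c), this rate never exceeds $p_{eq}$ before $\tau_H$, and it is smaller just after the onset. So $\epsilon_*(s_H)>\epsilon_H=F(s_H)$.
3. $G'(\sigma)/\sigma=2\theta_H/s_H-\epsilon_*'(\sigma)/\sigma$ is non-decreasing, by causality. Once $G'$ is positive, it stays positive.

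Thus $G$ has exactly one zero $\sigma_*$ above $s_H$. It lies below $s_c$, and $G>0$ beyond it. Write $\gamma_*=\sigma_*/s_H$.

**Result 2.** *Under (a), (b) and, if imposed, (c), every perfect-fluid flow satisfies*

$$\tau_f\ \ge\ \tau_*=\frac{\tau_H}{\gamma_*},\qquad\text{where }\gamma_*>1\text{ solves}\quad w_H\gamma_*^2-p_H=\epsilon_*(\gamma_*s_H). \tag{15}$$

We now show that the bound is reached, by adding a third scenario to the two of Ref. [6].

Suppose first that $\sigma_*\ge s_m$. Let the plasma supercool homogeneously until $\tau_*$, when its entropy density is $\sigma_*$. By (15), the state $H$ with $\gamma=\gamma_*$ satisfies all three conditions (7), the last with equality. A turbulent t.l. shock therefore takes the whole system to $H$ at $\tau_*$. Afterwards it follows (8) and stays dilute. Only pure plasma and pure hadronic matter occur in this flow.

Suppose next that $\sigma_*<s_m$ and $p_m\ge0$. The plasma supercools to $s_m$, and the pressure is then held at $p_m$. For this we use a mixture with a common pressure and velocity. A volume fraction $f$ is plasma at $s_m$. The rest is the state $h$ with pressure $p_m$ and $s_h\le s_H$ on the equilibrium isentrope, or vacuum if $p_m=0$. The densities $s$ and $w$ of the mixture are linear in $f$. We choose $f$ and $\gamma$ by

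$$g(f)\equiv\theta_ms^2/w=\sigma,\qquad \gamma=\theta_ms/w . \tag{16}$$

Then $s\gamma=\sigma$ and $w\gamma^2-p_m=\epsilon_*(\sigma)$, so (6) holds. It remains to check that (16) has an admissible solution for $\sigma_*\le\sigma\le s_m$.

For $p_m=0$ the solution is $f=\sigma/s_m$, $\gamma=1$. For $p_m>0$, convexity of $\epsilon_{eq}$ and eq. (13) give

$$\theta_hs_m-p_m\le\epsilon_{eq}(s_m)<\epsilon_q(s_m)=\theta_ms_m-p_m .$$

So $\theta_h<\theta_m$, and $\gamma>1$ for $f<1$. Furthermore $g$ is convex, $g(1)=s_m$, and

$$g(0)=\theta_ms_h/\theta_h\le\theta_ms_H/\theta_H\le\sigma_* .$$

The last inequality follows from (15), which here reads $\theta_H\sigma_*^2/s_H=\theta_m\sigma_*+p_H-p_m$. The increasing branch of $g$ therefore gives a continuous $f(\sigma)$ on the whole range. At $\tau_*$ the mixture jumps to $H$ with $\gamma=\gamma_*$, which again satisfies (6).

**Result 3.** *The time $\tau_*<\tau_H$ is the exact minimum of $\tau_f$ in each of the following cases:*

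1. *$\sigma_*\ge s_m$, and the plasma branch extends down to $\sigma_*$;*
2. *$\sigma_*<s_m$, $p_m\ge0$, the plasma branch extends down to $s_m$, and two-phase mixtures count as fluid states, as they do in the equilibrium expansion.*

*The minimum is attained with simultaneous hadronization and freeze-out.*

The flash scenario of Ref. [6] needs supercooling to $s\le s_H<\sigma_*$. Whenever it is possible, the first case applies with no limit (c).

The construction has two further consequences.

*Any amount of supercooling is enough to violate (1).* Take a supercooled plasma with entropy density $\sigma>\max(\sigma_*,s_m)$, arbitrarily close to $s_c$. The continuous function $w_{eq}(s)\sigma^2/s^2-p_{eq}(s)$ exceeds $\epsilon_q(\sigma)$ at $s=s_H$, because $G(\sigma)>0$. It is smaller than $\epsilon_q(\sigma)$ at $s=\sigma$, by (13). Hence (7) has an entropy-conserving solution on the equilibrium isentrope, with $\gamma=\sigma/s>1$. The flow (8) then has $C>0$ and reaches $H$ at the time $\tau_H/\sqrt{1+C^2/\theta_H^2}<\tau_H$.

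*The homogeneous flash is the slowest flash.* Let $n=0$ and let the supercooling be unlimited. Define $\tau_H^{(1)}$, as in Ref. [6], by $\epsilon_q(S/\tau_H^{(1)})=\epsilon_H$, and set it to infinity if there is no solution. If the state just after $\tau_f$ is $H$ everywhere, then $\epsilon_H\le\bar e\le\epsilon_q(\sigma_f)$. Together with Result 2 this gives

$$\tau_*\le\tau_f\le\tau_H^{(1)} . \tag{17}$$

Conversely, take any $\tau_f$ in this range and define $\gamma\ge1$ by $w_H\gamma^2-p_H=\epsilon_q(\sigma_f)$. The entropy condition $s_H\gamma\ge\sigma_f$ is trivial for $\sigma_f\le s_H$, and otherwise follows from $G(\sigma_f)\le0$. So (17) is exactly the set of possible flash times.

## 4. The bag model and bounds for arbitrary dynamics

In the baryon-free bag model,

$$\epsilon_h=a\,T^4,\qquad \epsilon_q=ra\,T^4+B,\qquad B=(r-1)\,a\,T_c^4/3 ,$$

where $r>1$ is the ratio of the numbers of degrees of freedom. We have $w_q\propto s^{4/3}$ and $w_h(s)=r^{1/3}w_q(s)$, so (a) and (b) hold. With unlimited supercooling, eq. (15) becomes

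$$4\gamma_*^2-3r^{-1/3}\gamma_*^{4/3}=1+(r-1)(T_c/T_H)^4 . \tag{18}$$

For $r=37/3$ and $T_H=T_c$ the root is $\gamma_*\approx1.97$, so $\tau_*\approx0.51\,\tau_H$. In general $\gamma_*>\sqrt r/2$. Thus no bound of the form $\tau_f\ge\text{const}\cdot\tau_H$ holds for all equations of state.

In this example the plasma cools to $0.54\,T_c$, where its pressure is strongly negative. With a limit (c) and $\sigma_*\le s_m$, eq. (15) gives, for any EoS,

$$\gamma_*=\frac12\left[\frac{\theta_m}{\theta_H}+\sqrt{\frac{\theta_m^2}{\theta_H^2}+\frac{4(p_H-p_m)}{w_H}}\,\right]. \tag{19}$$

For $p_m=0$ the bag model has $\theta_m=(1-1/r)^{1/4}T_c$. With the same parameters this is a supercooling of 2%, and $\gamma_*\approx1.19$, $\tau_*\approx0.84\,\tau_H$.

A bound of this size needs neither (a), (b), nor the perfect-fluid approximation before freeze-out. Let $n=0$, and let $Q$ and $H$ be the two ends of the mixed phase, with $0\le p_H\le\epsilon_H/3$. If $\langle P_L\rangle\ge0$, then

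$$E(\tau_f)\le\epsilon_Q\tau_Q\le T_cS=w_H\tau_H . \tag{20}$$

Eq. (10) now gives $(\tau_H/\tau_f)^2-\tau_H/\tau_f\le p_H/w_H\le1/4$. By Result 3 and eq. (19), the bag model with $p_m=0$ approaches equality as $r\to\infty$.

**Result 4.** *Let $n=0$, let $Q$ and $H$ be the ends of the mixed phase, and let $0\le p_H\le\epsilon_H/3$. Any dynamics with $\langle P_L\rangle\ge0$ satisfies*

$$\tau_f\ \ge\ 2(\sqrt2-1)\,\tau_H\approx0.83\,\tau_H , \tag{21}$$

*and the constant cannot be increased.*

The same method gives two bounds that we do not claim to be optimal.

*Curved fronts.* Keep the assumptions of Result 4, now with $P_L\ge0$ pointwise. Let the flash occur on any hypersurface $\tau=\tau_\Sigma(x,y,\eta)$ with t.l. normal $(1,-\mathbf k)$, $|\mathbf k|<1$, and with the state $H$ just behind it. Put $b=1-\mathbf k\cdot\mathbf v$ and $\bar\tau=\langle\tau_\Sigma\rangle$. Integrating (2) up to the front gives

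$$\langle\tau_\Sigma\, b\gamma\rangle\ge\tau_H,\qquad \langle\tau_\Sigma(w_Hb\gamma^2-p_H)\rangle\le w_H\tau_H .$$

Now $2b\gamma^2-(b\gamma)^2=\gamma^2[1-(\mathbf k\cdot\mathbf v)^2]\ge1$. Also, by the Cauchy–Schwarz inequality, $\langle\tau_\Sigma(b\gamma)^2\rangle\ge\tau_H^2/\bar\tau$. Hence $(\tau_H-\bar\tau)^2\le2\bar\tau^2p_H/w_H\le\bar\tau^2/2$, and

$$\bar\tau\ge(2-\sqrt2)\,\tau_H . \tag{22}$$

*Finite nuclei.* Let the matter initially lie in a disc of radius $R$, with any profile and flow, and with vacuum outside. Let $\mathcal E$ and $\mathcal S$ be its initial energy and entropy per unit $\eta$, and assume that the spatial integral of $P_L$ is non-negative. By causality, its volume per unit $\eta$ at $\tau_f$ is at most $V=\pi\tau_f(R+\tau_f-\tau_Q)^2$. Vacuum is dilute, so we can integrate (9) over this volume. The Cauchy–Schwarz inequality gives $\mathcal E\ge w_H\mathcal S^2/(s_H^2V)-p_HV$, that is,

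$$\pi\tau_f(R+\tau_f-\tau_Q)^2\ \ge\ \frac{2\,\mathcal S/s_H}{\xi+\sqrt{\xi^2+4p_H/w_H}},\qquad \xi=\frac{\mathcal E}{\theta_H\mathcal S}. \tag{23}$$

Finally, consider Boltzmann emission from the extremal front of Result 3. At zero pair rapidity, the emission function is an $\eta$-independent factor times $\cosh\eta\;e^{-\zeta\cosh\eta}$, with $\zeta=\gamma_*m_T/T_H$. The variance of $z=\tau_*\sinh\eta$ is

$$R_{long}^2=\tau_*^2\,\frac{K_2(\zeta)}{\zeta K_1(\zeta)}\ \simeq\ \frac{\tau_H^2}{\gamma_*^3}\,\frac{T_H}{m_T}\qquad(m_T\gg T_H). \tag{24}$$

For $\gamma_*=1$ this is the standard formula [16]. At large $m_T$ the radius is reduced by the factor $\gamma_*^{-3/2}$, while the emission remains instantaneous in proper time.

## 5. Conclusions

The inequality $\tau_f\ge\tau_H$ of Ref. [6] is correct for homogeneous flow, but it does not follow from the conservation laws and the second law alone. A supercooled plasma does less longitudinal work, and so it keeps more energy. If this excess becomes heat, it produces entropy and delays freeze-out. If it becomes transverse motion, the same entropy is held at a lower rest-frame density, and freeze-out comes earlier. Eq. (15) gives the exact limit of this effect.

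The flows that reach the limit have structure on arbitrarily small scales, and viscosity would turn part of their motion into heat. We do not suggest that they occur in nuclear collisions. They show that a stronger bound needs additional physical input. We have not determined how much time a piecewise smooth flow can save, nor the exact minimum when a negative pressure limit is reached before $\tau_*$.

The lower bounds do not depend on these flows. In particular, under the assumptions of Result 4, no hadronization mechanism can save more than about 17% of the equilibrium time. A larger saving requires negative longitudinal pressure or an overall transverse expansion of the fireball, and eq. (23) limits the latter.
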